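\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title[Lefschetz theorems for Schubert varieties]{Lefschetz theorems for coordinate rings of Schubert varieties and unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
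We prove a Lefschetz theorem for the generic Artinian reduction of the homogeneous coordinate ring of a Schubert variety. It implies that the $h$-vector is unimodal for every Schubert variety in the full flag variety of a symmetrizable Kac-Moody group, embedded by any regular dominant weight. For arithmetically Gorenstein Schubert varieties in partial flag varieties we obtain the hard Lefschetz theorem, and hence Stanley's unimodality conjecture for these rings. The proofs combine the semi-toric degeneration given by the Seshadri stratification with a general result on Frobenius split rings in characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

One of the first uses of standard monomial theory was to count: Hodge used it to compute the Hilbert function of a Schubert variety in a Grassmann variety. Such a count is now available in all types. Let $X(\tau)\subseteq\mathbb P(V(\lambda))$ be a Schubert variety of dimension $r$ for a symmetrizable Kac-Moody group, and let $R$ be its homogeneous coordinate ring. Then $R_n$ has a basis indexed by Lakshmibai-Seshadri paths (LS-paths) of shape $n\lambda$ \cite{L}. Chiriv\`i, Fang and Littelmann \cite{CFL} explained this indexing geometrically. The LS-paths are the values of the quasi-valuation attached to a Seshadri stratification, and $R$ degenerates to the algebra of a fan of monoids (see also \cite{Ch}).

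The count does not tell us what the answer looks like. Write
$$
\sum_{n\ge 0}(\dim R_n)\,z^n=\frac{h_0+h_1z+\cdots+h_sz^s}{(1-z)^{r+1}},\qquad h_s\ne0.
$$
The ring $R$ is Cohen-Macaulay, so the \emph{$h$-vector} $(h_0,\ldots,h_s)$ is the Hilbert function of the quotient $A$ of $R$ by $r+1$ generic linear forms. The Eulerian numbers and the Narayana numbers arise in this way. Stanley conjectured that the $h$-vector of a standard graded Gorenstein domain is unimodal \cite{St2}, and the same question is natural for Schubert varieties which are not Gorenstein. In the minuscule case the $h$-vector counts linear extensions of a poset by descents, and the Gorenstein case follows from the work of Reiner and Welker \cite{RW}.

The structural statement behind such inequalities should be a Lefschetz theorem for $A$. We prove one in this article. In the following, $y$ denotes a further generic linear form. The precise conventions are fixed in Section~\ref{sec:reductions}.

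\begin{thmintro}\label{thm:A}
Let $\lambda$ be a regular dominant weight. In characteristic $0$ or $2$, the map
$$
y^m:A_i\longrightarrow A_{i+m}
$$
is injective if $2i+m<r$ and surjective if $2i+m>r$. In every characteristic, the $h$-vector of $X(\tau)\subseteq\mathbb P(V(\lambda))$ is unimodal:
$$
h_0\le h_1\le\cdots\le h_{\lfloor r/2\rfloor},\qquad h_{\lceil r/2\rceil}\ge h_{\lceil r/2\rceil+1}\ge\cdots.
$$
\end{thmintro}

No Gorenstein hypothesis is made here. The inequalities also hold for Richardson varieties (Corollary~\ref{coro:unimodal}). For singular weights, that is to say for partial flag varieties $G/Q$, we show:

\begin{thmintro}\label{thm:B}
Let $\lambda$ be an arbitrary dominant weight.
\begin{enumerate}
\item[\textit{1)}] In characteristic $0$ or $2$, the map $y^m:A_i\to A_{i+m}$ is surjective if $2i+m>r$.
\item[\textit{2)}] Suppose $R$ is Gorenstein. In characteristic $0$ or $2$, the map $y^{s-2i}:A_i\to A_{s-i}$ is an isomorphism for all $i\le s/2$. In every characteristic, the $h$-vector is unimodal.
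\item[\textit{3)}] If $G$ is of finite type and $X(\tau)=G/Q$, then all zeros of $\sum h_iz^i$ are real, negative and simple.
\end{enumerate}
\end{thmintro}

The Lefschetz statements are deduced from a result which does not refer to Schubert varieties.

\begin{thmintro}\label{thm:C}
Let $R$ be a standard graded Cohen-Macaulay algebra of dimension $d$ over an algebraically closed field of characteristic $2$. Assume that $R$ is Frobenius split and that its canonical module is generated in degrees $\le g$. Then $y^m:A_i\to A_{i+m}$ is injective if $2i+m\le d-g$. If $R$ is a normal domain, then this map is surjective if $2i+m\ge d$.
\end{thmintro}

The gap between the two ranges is governed by $g$. This is where standard monomial theory enters: we use the degeneration of \cite{CFL} to show that $g=2$ is admissible for every regular weight.

The idea of deriving Lefschetz properties from the anisotropy of squaring in characteristic $2$, by differentiating with respect to the coefficients of generic parameters, is due to Papadakis and Petrotou \cite{PP}. It was developed further in \cite{APP1,KX}. Adiprasito, Papadakis and Petrotou \cite{APP2} extended it to lattice polytopes and lattice complexes with the integer decomposition property. Their results are the model for Theorem~\ref{thm:C}, and they overlap with what we prove for the degenerate algebras. A general approach to the Gorenstein case through the Frobenius map is the subject of \cite{AKOPP}, and we claim no priority for that case of Theorem~\ref{thm:C}. Our proof is self-contained and uses no identities for the volume map. Part 3) of Theorem~\ref{thm:B} is more elementary. It consists in checking that Weyl's dimension formula satisfies a criterion of Brenti \cite{Br}.

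Some cases are not settled here. We do not prove unimodality for a general Schubert variety when $\lambda$ is singular and $R$ is not Gorenstein. We also leave open the rank of the maps with $2i+m=r$ in Theorem~\ref{thm:A}, and the Lefschetz properties in odd characteristic.

The plan of the article is the following. Section~\ref{sec:reductions} recalls what we need about Artinian reductions, and Theorem~\ref{thm:C} is proved in Section~\ref{sec:frobenius}. In Section~\ref{sec:fan} we determine the canonical module of the algebra of the LS-fan of monoids. The two parts are combined in Section~\ref{sec:schubert}. Section~\ref{sec:applications} contains the numerical consequences and a refinement by $\gamma$-positivity. Flag varieties are treated in Section~\ref{sec:flag}.

\section{Artinian reductions}\label{sec:reductions}

We fix an algebraically closed field $\K$. In this section and the next, $R=\bigoplus_{n\ge0}R_n$ is a Cohen-Macaulay $\K$-algebra of dimension $d\ge1$ which is \emph{standard graded}: $R_0=\K$, and $R$ is generated by the finite dimensional space $R_1$. All modules are graded and finitely generated. Our reference for commutative algebra is \cite{BH}.

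\subsection{Generic parameters}
Fix a basis $x_1,\ldots,x_e$ of $R_1$, and let $\F$ be the field of rational functions over $\K$ in variables $t_{jk}$, where $0\le j\le d$ and $1\le k\le e$. For an $R$-module $N$ we write $N_\F=N\otimes_\K\F$. Set
$$
y=\sum_k t_{0k}x_k,\qquad \theta_j=\sum_k t_{jk}x_k\quad(1\le j\le d).
$$
The elements $\theta_1,\ldots,\theta_d$ form a system of parameters of $R_\F$.

\begin{definition}
We write $\overline N=N_\F/(\theta_1,\ldots,\theta_d)N_\F$. The algebra $A=\overline R$ is called the \emph{generic Artinian reduction} of $R$. The numbers $h_i=\dim_\F A_i$ form the \emph{$h$-vector} of $R$.
\end{definition}

Since the parameters form a regular sequence, the Hilbert series of $R$ is $\sum h_iz^i/(1-z)^d$. If $y^m:A_i\to A_{i+m}$ is injective or surjective, then the same is true over $\K$ for all $(y,\theta_1,\ldots,\theta_d)$ in a dense open subset of $R_1^{d+1}$.

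\subsection{Duality}
Let $\omega=\omega_R$ be the graded canonical module. It is normalized so that $\omega=R(-d)$ for a polynomial ring. For a maximal Cohen-Macaulay module $N$ set $N^\vee=\Hom_R(N,\omega)$. In particular $R^\vee=\omega$ and $\omega^\vee=R$.

Let $\mathbf f=(f_1,\ldots,f_d)$ be a homogeneous system of parameters of $R_\F$ whose degrees add up to $D$. By graded duality \cite[Sections 3.3 and 3.6]{BH}, there are perfect pairings
\begin{equation}\label{eq:duality}
(N_\F/\mathbf fN_\F)_j\times (N^\vee_\F/\mathbf fN^\vee_\F)_{D-j}\longrightarrow\F
\end{equation}
which are compatible with the action of $R_\F$. The socle of the first module is thus dual to the space of minimal generators of the second, and we get:

\begin{lemma}\label{lem:socle}
If $N^\vee$ is generated in degrees $\le c$, then the socle of $N_\F/\mathbf fN_\F$ is concentrated in degrees $\ge D-c$.
\end{lemma}

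\section{Frobenius splittings and Lefschetz properties}\label{sec:frobenius}

Throughout this section $\K$ has characteristic $2$.

\subsection{Split products}
The following notion allows us to treat $R$ and $\omega$ at the same time.

\begin{definition}
A \emph{split product} on an $R$-module $N$ consists of
\begin{itemize}
\item a symmetric $R$-bilinear map $N\times N\to N$, $(u,v)\mapsto uv$, with $N_iN_j\subseteq N_{i+j}$;
\item an additive map $\phi:N\to N$ such that, for all $a\in R$ and $u\in N$,
\begin{equation}\label{eq:split}
\phi(a^2u)=a\phi(u),\qquad \phi(u^2)=u.
\end{equation}
\end{itemize}
\end{definition}

For $N=R$ with its usual product, such a map $\phi$ is the same as a Frobenius splitting.

A split product extends to $N_\F$. To see this, choose a linear projection $\pi:\F\to\F^2$ over the subfield $\F^2$ of squares, and set
$$
\phi(u\otimes c)=\phi(u)\otimes\pi(c)^{1/2}.
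$$
This is well defined because $\K\subseteq\F^2$. The product is symmetric and the characteristic is $2$, so in both $N_\F$ and $R_\F$ one has
\begin{equation}\label{eq:square}
\Big(\sum_\alpha u_\alpha\otimes c_\alpha\Big)^2=\sum_\alpha u_\alpha^2\otimes c_\alpha^2.
\end{equation}
The identities \eqref{eq:split} for $a\in R_\F$ and $u\in N_\F$ follow from this formula.

\begin{proposition}\label{prop:key}
Let $N$ be a maximal Cohen-Macaulay module with a split product, and assume that $N^\vee$ is generated in degrees $\le c$. If $m\ge0$ and $2i+m\le d-c$, then $y^m:\overline N_i\to\overline N_{i+m}$ is injective.
\end{proposition}

\begin{proof}
Consider the submodules
$$
N'=(\theta_1,\ldots,\theta_d)N_\F,\qquad N''=(\theta_1^2,\ldots,\theta_d^2)N_\F.
$$
The derivations $\partial_{jk}=\partial/\partial t_{jk}$ act on $R_\F$ and $N_\F$ through the second tensor factor, and they satisfy the Leibniz rule. By \eqref{eq:square} they annihilate all squares. In particular $N''$ is stable under all $\partial_{jk}$.

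We argue by induction on $m$, the case $m=0$ being trivial. Let $m\ge 1$, and let $u\in N_\F$ be homogeneous of degree $i$ with $y^mu\in N'$. Write $m=2a+\epsilon$ with $\epsilon\in\{0,1\}$, and set $v=y^au$. Then $y^\epsilon v^2=(y^mu)u$ lies in $N'$. Multiplying by the product of the parameters gives
$$
y^\epsilon\,\theta_1\cdots\theta_d\,v^2\in N''.
$$
Apply $\partial_{0k_0}^{\,\epsilon}\partial_{1k_1}\cdots\partial_{dk_d}$ to this element. Since $v^2$ is annihilated by the derivations, we obtain
$$
x_{k_0}^\epsilon x_{k_1}\cdots x_{k_d}\,v^2\in N''
$$
for all choices of the indices. The algebra $R$ is standard graded, so $R_{d+\epsilon}v^2\subseteq N''$.

Suppose $v^2\notin N''$, and let $p$ be maximal such that $R_pv^2\not\subseteq N''$. Then $p\le d+\epsilon-1$, and $N_\F/N''$ has a non-zero socle element of degree
$$
2(i+a)+p\le 2i+m+d-1<2d-c.
$$
This contradicts Lemma~\ref{lem:socle} for the parameters $\theta_1^2,\ldots,\theta_d^2$.

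We can therefore write $v^2=\sum_j\theta_j^2w_j$, and hence
$$
y^au=v=\phi(v^2)=\sum_j\theta_j\phi(w_j)\in N'.
$$
Since $a<m$, the induction hypothesis gives $u\in N'$.
\end{proof}

\subsection{The canonical module}
The next lemma is a form of the well known relation between Frobenius splittings and anticanonical sections \cite{MR,BK}.

\begin{lemma}\label{lem:omega}
If $R$ is a Frobenius split normal domain, then $\omega$ has a split product.
\end{lemma}

\begin{proof}
Denote by $F_*N$ the module $N$ on which $R$ acts through the Frobenius map, with all degrees divided by $2$. Passing to the degree zero component of a splitting, we get degree preserving maps $R\to F_*R\to R$ whose composition is the identity. Apply $\Hom_R(-,\omega)$ and use the duality isomorphism $\Hom_R(F_*R,\omega)\simeq F_*\omega$. We obtain additive maps $q,\phi:\omega\to\omega$ such that $q$ doubles degrees and
$$
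q(au)=a^2q(u),\qquad \phi(a^2u)=a\phi(u),\qquad \phi\circ q=\mathrm{id}.
$$
It remains to write $q(u)$ as a square.

Let $L$ be the field of fractions of $R$. The module $\omega$ is reflexive of rank one, and $q$ extends to $\omega\otimes_RL$. Fix a homogeneous element $u_0\ne0$ of $\omega$, and define
$$
(fu_0)(f'u_0)=ff'q(u_0)\qquad(f,f'\in L).
$$
This product is symmetric and bilinear, it respects degrees, and it satisfies $u^2=q(u)$. Let $\mathfrak p$ be a prime of height one. Then $\omega_{\mathfrak p}$ is free, say with generator $u_1$, and the product of two elements of $\omega$ lies in $R_{\mathfrak p}q(u_1)\subseteq\omega_{\mathfrak p}$. Since $\omega$ is the intersection of these localizations, the product lies in $\omega$.
\end{proof}

\begin{theorem}\label{thm:general}
Assume that $R$ is Frobenius split and that $\omega$ is generated in degrees $\le g$.
\begin{enumerate}
\item[\it i)] The map $y^m:A_i\to A_{i+m}$ is injective if $2i+m\le d-g$.
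\item[\it ii)] Suppose $\omega$ has a split product, which is the case if $R$ is a normal domain. Then this map is surjective if $2i+m\ge d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part \textit{i)} is Proposition~\ref{prop:key} for $N=R$ and $c=g$. By \eqref{eq:duality}, the map in \textit{ii)} is dual to $y^m:\overline\omega_j\to\overline\omega_{j+m}$, where $j=d-i-m$. The hypothesis says that $2j+m\le d$. So the dual map is injective by Proposition~\ref{prop:key} for $N=\omega$ and $c=0$.
\end{proof}

This proves Theorem~\ref{thm:C}.

\section{The LS-fan of monoids and its canonical module}\label{sec:fan}

The characteristic of $\K$ is again arbitrary.

\subsection{The LS-fan of monoids}\label{subsec:LS}
Let $G$ be a symmetrizable Kac-Moody group with Weyl group $W$, let $\lambda$ be a dominant weight, and let $Q$ be the associated parabolic subgroup. We endow $W/W_Q$ with the Bruhat order and the length function $\ell$. If $s_\beta\kappa$ covers $\kappa$, where $\beta$ is a positive real root, then the \emph{bond} of this covering relation is $\langle\kappa(\lambda),\beta^\vee\rangle$.

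Fix an interval $I=[\sigma,\tau]$ in $W/W_Q$, and set $r=\ell(\tau)-\ell(\sigma)$. Let $\mathfrak C:\tau=\tau_r>\cdots>\tau_0=\sigma$ be a maximal chain, and let $b_j$ be the bond of $\tau_j>\tau_{j-1}$. Put $b_0=1$. The \emph{LS-lattice} of $\mathfrak C$ is
$$
\mathrm{LS}_{\mathfrak C}=\big\{a\in\mathbb Q^{\mathfrak C}\ \big|\ b_j(a_{\tau_r}+\cdots+a_{\tau_j})\in\mathbb Z\ \text{ for }0\le j\le r\big\}.
$$
The \emph{LS-fan of monoids} $\Gamma\subseteq\mathbb Q^I$ is the union of the monoids $\mathrm{LS}_{\mathfrak C}\cap\mathbb Q^{\mathfrak C}_{\ge0}$. The degree of $a\in\Gamma$ is the sum of its coordinates. For a chain $F\subseteq I$ we write $e_F$ for its indicator vector.

We recall three facts from \cite[Section 5 and Appendix I]{CFL}. They are given there for $\sigma=\mathrm{id}$, and they pass to the elements supported in $I$.
\begin{enumerate}
\item[(L1)] For a chain $F$, the lattice $\mathrm{LS}_{\mathfrak C}\cap\mathbb Q^F$ is independent of the maximal chain $\mathfrak C\supseteq F$. It contains $\mathbb Z^F$.
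\item[(L2)] The elements of $\Gamma$ of degree $n\ge1$ correspond bijectively to the LS-paths of shape $n\lambda$ with support in $I$.
\item[(L3)] An element of degree $n\ge 1$ is a sum $a^1+\cdots+a^n$ of elements of degree one such that $\min\supp a^j\ge\max\supp a^{j+1}$ for all $j$.
\end{enumerate}

The \emph{fan algebra} $S=\K[\Gamma]$ has a basis $\{x_a\mid a\in\Gamma\}$. The product $x_ax_{a'}$ equals $x_{a+a'}$ if $\supp a\cup\supp a'$ is a chain, and it is zero otherwise. By (L3), $S$ is standard graded. We abbreviate $x_{e_F}$ to $x_F$, and $x_{\{\kappa\}}$ to $x_\kappa$.

\subsection{Fractional parts}
The $x_a$ with $a$ integral span a subalgebra $T\subseteq S$. It is the Stanley-Reisner algebra of the order complex of $I$. Let $\mathcal B\subseteq\Gamma$ be the finite set of elements all of whose coordinates are smaller than $1$. By (L1), the coordinatewise fractional part of an element of $\Gamma$ lies in $\mathcal B$. We obtain a decomposition into $T$-modules:
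\begin{equation}\label{eq:box}
S=\bigoplus_{b\in\mathcal B}x_bT,\qquad x_bT\simeq\big(T/\ann_T(x_F)\big)(-\deg b)\quad\text{for }F=\supp b.
\end{equation}
Here $T/\ann_T(x_F)$ is the Stanley-Reisner algebra of the star of the face $F$.

By Bj\"orner and Wachs \cite{BW}, the order complex of $I$ is shellable. The stars of its faces are therefore Cohen-Macaulay, and \eqref{eq:box} shows that $S$ is Cohen-Macaulay of dimension $r+1$ (compare \cite{Ch}).

Suppose now that $\lambda$ is regular and $\sigma<\tau$. Then $I$ is an interval in $W$. Its subintervals of length two have exactly four elements, and the order complex of the open interval $(\sigma,\tau)$ is a sphere \cite{BW}. So $T$ is a polynomial ring in $x_\sigma,x_\tau$ over the Stanley-Reisner algebra of a sphere. The latter is its own graded canonical module \cite[Section 5.6]{BH}, and hence
\begin{equation}\label{eq:omegaT}
\omega_T\simeq x_\sigma x_\tau T.
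\end{equation}

\subsection{The canonical module}
Let $J\subseteq S$ be the ideal spanned by the $x_a$ such that $\supp a$ contains both $\sigma$ and $\tau$.

\begin{proposition}\label{prop:canonical}
Let $\lambda$ be regular and $\sigma<\tau$. Then $J$ is the graded canonical module of $S$, and it is generated in degrees $\le2$.
\end{proposition}

\begin{proof}
The algebra $S$ is finite over $T$ and of the same dimension, so $\omega_S=\Hom_T(S,\omega_T)$. Let $p:S\to T$ be the projection onto the summand $b=0$ in \eqref{eq:box}. It maps $J$ into $x_\sigma x_\tau T$. By \eqref{eq:omegaT} it is enough to show that the $S$-linear, degree preserving map
$$
\Psi:J\longrightarrow\Hom_T(S,x_\sigma x_\tau T),\qquad \Psi(v)(u)=p(uv),
$$
is bijective.

Let $b\in\mathcal B$ have support $F$. Set $b'=e_F-b$ and $E=\{\sigma,\tau\}\setminus F$. The map $b\mapsto b'$ is an involution of $\mathcal B$ which preserves supports. The ideal $J$ is the direct sum of the modules
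$$
J\cap x_{b'}T=x_{b'}x_ET,
$$
and $\Psi(x_{b'}x_ET)$ vanishes on all summands in \eqref{eq:box} other than $x_bT$. Evaluation at $x_b$ identifies $\Hom_T(x_bT,x_\sigma x_\tau T)$ with
$$
M=\{w\in x_\sigma x_\tau T\mid \ann_T(x_F)\,w=0\}.
$$
Multiplication by $x_b$ maps $x_{b'}x_ET$ bijectively onto $x_{F\cup E}T$. So we have to show that $M=x_{F\cup E}T$.

The inclusion ``$\supseteq$'' is clear. Since $M$ is a monomial ideal, consider a monomial $w\in x_\sigma x_\tau T$ whose support misses some $\kappa\in F$. Then $\sigma<\kappa<\tau$. Choose a maximal chain $\mathfrak C$ containing the support of $w$. If it contains $\kappa$, replace $\kappa$ by the other element lying between its two neighbours in $\mathfrak C$. Now $x_{\mathfrak C}x_F=0$ and $x_{\mathfrak C}w\ne0$, so $w\notin M$. This proves the first claim.

Let $x_a\in J$ have degree $n\ge2$, and decompose $a$ as in (L3). Then $\tau\in\supp a^1$ and $\sigma\in\supp a^n$. Hence $x_a$ is a multiple of $x_{a^1+a^n}$, which is an element of $J$ of degree two.
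\end{proof}

\begin{lemma}\label{lem:fansplit}
In characteristic $2$, the multiplication of $S$ is part of a split product on $S$ and on $J$.
\end{lemma}

\begin{proof}
Define $\phi(\sum_ac_ax_a)=\sum_{a\in\Gamma}c_{2a}^{1/2}x_a$. This map is additive, it preserves $J$, and $\phi(u^2)=u$. It remains to check that $\phi(x_{a'}^2x_a)=x_{a'}\phi(x_a)$. Both sides vanish unless the two supports lie in a common chain. If they do, then (L1) shows that $a'+a/2$ lies in $\Gamma$ if and only if $a/2$ does, which gives the identity.
\end{proof}

\section{The Lefschetz theorem for Schubert varieties}\label{sec:schubert}

\subsection{The homogeneous coordinate ring}
Let $R$ be the homogeneous coordinate ring of $X(\tau)\subseteq\mathbb P(V(\lambda))$. Set $r=\ell(\tau)$, and let $S$ be the fan algebra of $[\mathrm{id},\tau]$. We use the following known results.
\begin{enumerate}
\item[(R1)] The ring $R$ is a normal domain, and it equals $\bigoplus_n\mathrm H^0(X(\tau),\mathcal L_{n\lambda})$. It is obtained by base change from the graded ring $R_{\mathbb Z}=\bigoplus_nV_{\mathbb Z}(n\lambda)_\tau^*$, whose components are free $\mathbb Z$-modules of finite rank (\cite{L}, \cite[Sections 3, 9 and Appendix II]{CFL}).
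\item[(R2)] The associated graded algebra of $R$ for the quasi-valuation of the Seshadri stratification is isomorphic to $S$, and the path vectors in $R_1$ form a Khovanskii basis \cite[Section 8]{CFL}.
\item[(R3)] In positive characteristic $X(\tau)$ is Frobenius split \cite{MR,Ma}, and hence so is $R$ \cite[Lemma 1.1.14]{BK}.
\end{enumerate}

\begin{proposition}\label{prop:two}
The ring $R$ is Cohen-Macaulay. If $\lambda$ is regular, then $\omega_R$ is generated in degrees $\le2$.
\end{proposition}

\begin{proof}
We may assume $r\ge1$. Write $R$ as a quotient of the polynomial ring $P$ on a basis of path vectors of $R_1$. By (R2), $S$ is isomorphic to the quotient of $P$ by an initial ideal of the defining ideal of $R$ (see \cite{KM}). Graded Betti numbers over $P$ can only increase when one passes to an initial ideal. Since $S$ is Cohen-Macaulay, so is $R$.

Let $e=\dim R_1$. For both $R$ and $S$, the number of minimal generators of the canonical module in degree $j$ is the Betti number $\beta_{e-r-1,\,e-j}$. The second claim now follows from Proposition~\ref{prop:canonical}.
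\end{proof}

\subsection{From characteristic two to characteristic zero}
By (R1), the $h$-vector of $R$ does not depend on $\K$.

\begin{lemma}\label{lem:lift}
The rank of $y^m:A_i\to A_{i+m}$ in characteristic $0$ is at least its rank in characteristic $2$.
\end{lemma}

\begin{proof}
Let $\mathbb A$ be the affine space over $\mathbb Z$ which parametrizes tuples $(y,\theta_1,\ldots,\theta_d)$ of linear forms, where $d=r+1$. The dimensions of the homogeneous components of $R/(\theta_1,\ldots,\theta_d)$ and of $R/(\theta_1,\ldots,\theta_d,y^m)$ are upper semicontinuous functions on $\mathbb A$. Compare the generic point of $\mathbb A$ with the generic point of its fibre over the prime $2$. At both points the first quotient has Hilbert function $(h_j)$. The cokernel of our map is the degree $i+m$ component of the second quotient, and its dimension at the first point is at most its dimension at the second.
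\end{proof}

\begin{theorem}\label{thm:schubert}
Let $\K$ have characteristic $0$ or $2$, and let $A$ be the generic Artinian reduction of the homogeneous coordinate ring $R$ of $X(\tau)\subseteq\mathbb P(V(\lambda))$.
\begin{enumerate}
\item[\it i)] The map $y^m:A_i\to A_{i+m}$ is surjective if $2i+m>r$.
\item[\it ii)] If $\lambda$ is regular, then this map is injective if $2i+m<r$.
\item[\it iii)] If $R$ is Gorenstein and $A$ has top degree $s$, then $y^{s-2i}:A_i\to A_{s-i}$ is an isomorphism for all $i\le s/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
A standard graded Cohen-Macaulay domain is Gorenstein if and only if its $h$-vector is symmetric \cite{St1}. So the hypothesis of \textit{iii)} is independent of $\K$, and by Lemma~\ref{lem:lift} we may assume that the characteristic is $2$.

By (R1), (R3) and Proposition~\ref{prop:two}, Theorem~\ref{thm:general} applies with $d=r+1$. This gives \textit{i)}. For regular $\lambda$ we can take $g=2$, which gives \textit{ii)}. In the Gorenstein case $\omega_R=R(s-d)$, so we can take $g=d-s$. The map in \textit{iii)} is then injective, and its source and target have the same dimension.
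\end{proof}

\section{Some applications}\label{sec:applications}

\subsection{Unimodality}
For an interval $I=[\sigma,\tau]$ of length $r$, let $h_I(z)=\sum h_iz^i$ be the polynomial given by the $h$-vector of its fan algebra. It is independent of $\K$. For $\sigma=\mathrm{id}$ this is the $h$-vector of $X(\tau)$, by (R2). If $G$ is of finite type, then it is the $h$-vector of the Richardson variety $X_\tau^\sigma\subseteq\mathbb P(V(\lambda))$, by (L2) and the standard monomial basis of Lakshmibai and Littelmann \cite{LL}.

\begin{coro}\label{coro:unimodal}
Let $\lambda$ be regular and $0\le i\le j$. The coefficients of $h_I$ satisfy
$$
h_i\le h_j\quad\text{if }i+j<r,\qquad\qquad h_i\ge h_j\quad\text{if }i+j>r.
$$
In particular they are unimodal, with a maximum at $\lfloor r/2\rfloor$ or $\lceil r/2\rceil$.
\end{coro}

\begin{proof}
We may assume that $r\ge1$ and that $\K$ has characteristic $2$. By Proposition~\ref{prop:canonical} and Lemma~\ref{lem:fansplit}, both parts of Theorem~\ref{thm:general} apply to $S$, with $d=r+1$ and $g=2$. Take $m=j-i$. The only two consecutive coefficients which are not compared are $h_{(r-1)/2}$ and $h_{(r+1)/2}$, for $r$ odd, and the sequence is unimodal whichever of them is larger.
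\end{proof}

Together with Theorem~\ref{thm:schubert}, this proves Theorem~\ref{thm:A}.

\begin{coro}\label{coro:gorenstein}
Let $\lambda$ be any dominant weight, and let $\K$ have any characteristic. The $h$-vector of $X(\tau)$ satisfies $h_i\ge h_{i+1}$ for $i\ge r/2$. If $R$ is Gorenstein, then the $h$-vector is unimodal, and
$$
(h_0,\ h_1-h_0,\ \ldots,\ h_{\lfloor s/2\rfloor}-h_{\lfloor s/2\rfloor-1})
$$
is the Hilbert function of a standard graded algebra.
\end{coro}

\begin{proof}
We may compute in characteristic $0$. The first claim follows from Theorem~\ref{thm:schubert}~\textit{i)}. In the Gorenstein case, part \textit{iii)} shows that $y:A_i\to A_{i+1}$ is injective for $i<\lfloor s/2\rfloor$ and surjective for $i\ge\lfloor s/2\rfloor$. The displayed sequence is the Hilbert function of $A/yA$.
\end{proof}

Parts 1) and 2) of Theorem~\ref{thm:B} are now proved.

\subsection{Gamma-positivity}
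For regular weights, the decomposition \eqref{eq:box} yields a numerical refinement. A polynomial is called \emph{$\gamma$-positive with centre $n/2$} if it is a non-negative linear combination of the polynomials $z^i(1+z)^{n-2i}$. Products of such polynomials are again $\gamma$-positive, and the centres add. We need two known results.
\begin{enumerate}
\item[(G1)] If the order complex of a poset is a sphere of dimension $n-1$, then its $h$-polynomial is $\gamma$-positive with centre $n/2$ (Karu \cite{Ka}, Gal \cite{Ga}).
\item[(G2)] For positive integers $c_1,\ldots,c_p$, the local $h^*$-polynomial of the lecture hall simplex $\{0\le u_1/c_1\le\cdots\le u_p/c_p\le1\}$ is $\gamma$-positive with centre $(p+1)/2$ (Gustafsson and Solus \cite{GS}).
\end{enumerate}
The local $h^*$-polynomial counts by degree the lattice points in the open parallelepiped spanned by the vertices, placed in degree one. For the relation between lecture hall polytopes and LS-paths, see also \cite{CCFL}.

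\begin{proposition}\label{prop:gamma}
Let $\lambda$ be regular and $r\ge1$. Then $h_I=p_0+p_1+p_2$, where $p_j$ is $\gamma$-positive with centre $(r-1+j)/2$.
\end{proposition}

\begin{proof}
For a chain $F\subseteq I$ let $B_F(z)$ be the sum of $z^{\deg b}$ over all $b\in\mathcal B$ with support $F$, and let $H_F(z)$ be the $h$-polynomial of the star of $F$. Then \eqref{eq:box} gives the Betke-McMullen type formula $h_I=\sum_FB_FH_F$ (compare \cite{BM}).

We have $B_\emptyset=1$. Let $F=\{\kappa_1>\cdots>\kappa_{p+1}\}$, and let $c_j$ be the greatest common divisor of the bonds along a maximal chain from $\kappa_j$ to $\kappa_{j+1}$. The numbers $u_j=c_j(a_{\kappa_1}+\cdots+a_{\kappa_j})$, for $1\le j\le p$, together with the degree, are coordinates on the lattice in (L1). They identify the convex hull of the unit vectors in $\mathbb Q^F$ with the simplex in (G2). So $B_F$ is $\gamma$-positive with centre $|F|/2$.

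Set $\hat F=F\cup\{\sigma,\tau\}$. The star of $F$ is the join of the simplex $\hat F$ with the order complexes of the open intervals between consecutive elements of $\hat F$. These are spheres, so by (G1) the polynomial $H_F$ is $\gamma$-positive with centre $(r+1-|\hat F|)/2$. Hence $B_FH_F$ is $\gamma$-positive with centre $(r-1+j)/2$, where $j=|F\cap\{\sigma,\tau\}|$. Collect the terms according to $j$.
\end{proof}

This gives a second proof of Corollary~\ref{coro:unimodal}, independent of Section~\ref{sec:frobenius}. It does not give the Lefschetz properties.

\begin{example}
Let $G=\mathrm{SL}_3$, let $\lambda$ be the highest root, and let $I=W$. The order complex of the open interval is a quadrangle, which contributes $1+2z+z^2$. Each of the two covering relations with bond $2$ contributes $z$. So $h_I=p_0=1+4z+z^2$, in accordance with $\dim V(n\lambda)=(n+1)^3$. For the Schubert surface $X(s_1s_2)$ one finds $p_0=1+z$, $p_1=z$ and $p_2=0$.
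\end{example}

\section{Flag varieties}\label{sec:flag}

In this section $G$ is of finite type and $X(\tau)=G/Q$. For Hilbert polynomials of these varieties, see also \cite{GW}. The following lemma is a case of a criterion of Brenti \cite{Br}. We include the short proof.

\begin{lemma}\label{lem:rolle}
Let $m\ge0$ be an integer, and let $c_1,\ldots,c_p$ be real numbers with $0<c_j<m+1$. Then
$$
\sum_{n\ge0}\binom{n+m}{m}\prod_{j=1}^p(n+c_j)\,z^n=\frac{h(z)}{(1-z)^{m+p+1}},
$$
where $h$ is a polynomial of degree $p$ with $p$ distinct negative zeros.
\end{lemma}

\begin{proof}
For $p=0$ we have $h=1$. Suppose the claim holds for the rational function $f=h/(1-z)^{m+p+1}$, and let $0<c<m+1$. An additional factor $n+c$ replaces $f$ by $zf'+cf$, whose numerator over $(1-z)^{m+p+2}$ is a non-zero polynomial of degree at most $p+1$. On the negative real axis,
$$
zf'+cf=z\,|z|^{-c}\,\frac{d}{dz}\big(|z|^cf\big).
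$$
The function $|z|^cf$ has $p$ negative zeros, and it tends to $0$ at both $0$ and $-\infty$. By Rolle's theorem its derivative has $p+1$ distinct negative zeros.
\end{proof}

Let $\rho$ be the sum of the fundamental weights. For a positive root $\beta$ with $\langle\lambda,\beta^\vee\rangle>0$ set $c_\beta=\langle\rho,\beta^\vee\rangle/\langle\lambda,\beta^\vee\rangle$. There are $r=\dim G/Q$ such roots.

\begin{theorem}
Let $\lambda\ne0$ be dominant and set $m=\lfloor\max_\beta c_\beta\rfloor$. The $h$-polynomial of $G/Q\subseteq\mathbb P(V(\lambda))$ has degree $r-m$, and its zeros are real, negative and simple. In particular, the $h$-vector is log-concave and unimodal.
\end{theorem}

\begin{proof}
By Weyl's formula, $\dim R_n=\prod_\beta(n+c_\beta)/c_\beta$. In view of Lemma~\ref{lem:rolle}, it suffices to show that every integer $k$ with $1\le k\le m$ occurs among the $c_\beta$.

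Choose $\beta$ with $c_\beta\ge k$, and a simple root $\alpha$ in its support with $\langle\lambda,\alpha^\vee\rangle\ge1$. We can pass from $\alpha^\vee$ to $\beta^\vee$ through positive coroots, adding one simple coroot at each step. Indeed, let $\gamma<\gamma'$ be positive coroots. Some simple coroot $\delta$ in the support of $\gamma'-\gamma$ has $(\gamma'-\gamma,\delta)>0$ for an invariant scalar product. So $(\gamma',\delta)>0$ or $(\gamma,\delta)<0$, and accordingly $\gamma'-\delta$ or $\gamma+\delta$ is a positive coroot. Now use induction on the height of $\gamma'-\gamma$.

Along such a sequence, the integer valued function $\langle\rho-k\lambda,\cdot\,\rangle$ starts with a value $\le0$, ends with a value $\ge0$, and increases by at most $1$ at each step. So it vanishes at some positive coroot $\eta^\vee$. This means $c_\eta=k$.
\end{proof}

This is part 3) of Theorem~\ref{thm:B}.

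\end{document}
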